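\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{Quasi-polynomial-sized vertex multicut-mimicking networks\\ from minimum cuts alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Eiben, Sharma and Wahlstr\"om [arXiv 2026] on \emph{vertex multicut-mimicking networks}. From a graph with terminal set $T$ and an integer $c$, we compute in deterministic polynomial time a graph on $|T|^6c^{O(\log c)}$ vertices that has the same minimum vertex multiway cut values, up to the threshold $c$, for all partitions of the terminals.

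The original proof rests on the cut-covering lemma and on representative families in gammoids, both in a recently derandomized form, and it needs separate marking procedures for two kinds of queries. Our proof uses no matroids and no linear algebra, and it treats all queries alike. The only result it imports is that minimum vertex separators can be computed in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph with $k$ terminals gives rise to exponentially many cut problems, one for each way of dividing the terminals into groups. A \emph{mimicking network} is a small graph on the same terminals in which all of these problems have their original optimum values. Such networks are useful whenever a large part of an input meets the rest in only a few vertices, and they underlie many kernels for cut problems.

We consider vertex cuts with any number of groups. A \emph{terminal network} is a pair $(G,T)$ consisting of an undirected graph $G$ and a set $T\subseteq V(G)$. A \emph{query} $q=(T_0,\cT)$ consists of a set $T_0\subseteq T$, which is deleted for free, and a partition $\cT$ of $T\setminus T_0$. A \emph{$q$-cut} is a set $X$ with $T_0\subseteq X\subseteq V(G)$ such that each component of $G-X$ meets at most one part of $\cT$. It may contain terminals outside $T_0$. Let $\opt_G(q)$ be the minimum of $|X\setminus T_0|$ over all $q$-cuts, that is, the size of a minimum vertex multiway cut for $\cT$ in $G-T_0$. Following~\cite{ESW26}, we call $(G',T)$ a \emph{connectivity-$c$ vertex multicut-mimicking network} of $(G,T)$ if
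\[
 \min\{\opt_{G'}(q),c+1\}=\min\{\opt_G(q),c+1\}\qquad\text{for every query }q.
\]
The known constructions of quasi-polynomial size pass through matroid representations, although the definition speaks only of cuts. This suggests the following question.
\begin{center}
\emph{Can such networks be found by minimum cut computations alone?}
\end{center}

\paragraph{Mimicking networks.}
For two groups and weighted edge cuts, Hagerup, Katajainen, Nishimura and Ragde~\cite{HKNR98} gave networks of size doubly exponential in $k$, and exponential size can be necessary~\cite{KR13}. For vertex cuts with deletable terminals, the \emph{cut-covering lemma} of Kratsch and Wahlstr\"om~\cite{KW20} achieves $O(k^3)$ vertices. It uses representative families in gammoids, and it remained randomized until the work of Koana and Kumabe~\cite{KK26}. The threshold $c$ was introduced, for edge cuts, by Chalermsook et al.~\cite{CDK21}.

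\paragraph{Multicut-mimicking networks.}
For a fixed number $s$ of groups, $O(k^{s+1})$ vertices suffice~\cite{KW20}. For unboundedly many groups and edge cuts, Wahlstr\"om~\cite{Wah22} obtained quasi-polynomial size in the total degree $\kappa$ of the terminals, and Anand, Lee, Li and Saranurak~\cite{ALLS24} improved the constructive bound. Eiben, Sharma and Wahlstr\"om~\cite{ESW26} settled the vertex case with the bound $k^7c^{O(\log c)}$. Theirs is the only earlier proof for this case that we know of. Table~\ref{tab:comparison} compares these results.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{lllll}
\hline
\textbf{Cuts} & \textbf{Groups} & \textbf{Size} & \textbf{Construction} & \textbf{Tools}\\
\hline
Vertex & $s$ & $O(k^{s+1})$ \cite{KW20,KK26} & Deterministic & Matroids\\
Edge & Any & $\kappa^{O(\log^2\kappa)}$ \cite{Wah22,ALLS24} & Randomized & Matroids, small set expansion\\
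Vertex & Any & $k^7c^{O(\log c)}$ \cite{ESW26} & Deterministic & Matroids, cut covering\\
Vertex & Any & $k^6c^{O(\log c)}$ (Theorem~\ref{thm:main}) & Deterministic & Minimum cuts\\
\hline
\end{tabular}
\caption{Polynomial-time constructions. The last two rows preserve values up to $c$.}
\label{tab:comparison}
\end{table}

\paragraph{Our result: an elementary construction.}
We answer the question above by proving the main theorem of~\cite{ESW26} from first principles. For $c=1$, the factor $c^{O(\log c)}$ is to be read as a constant.

\begin{restatable}[Connectivity-$c$ vertex multicut-mimicking network]{theorem}{thmmain}\label{thm:main}
For every terminal network $(G,T)$ and integer $c\ge1$, a connectivity-$c$ vertex multicut-mimicking network of $(G,T)$ with at most $|T|^6\cdot c^{O(\log c)}$ vertices can be computed in deterministic polynomial time.
\end{restatable}

No optimum exceeds $|T|$, so the choice $c=|T|$ preserves all values with $|T|^{O(\log|T|)}$ vertices. The kernels and the hypergraph networks of~\cite{ESW26} use the theorem only through its statement, so they can be based on the present proof. Our contribution is the proof and not the exponent $6$. Indeed, it is remarked in~\cite{ESW26}, without details, that their exponent $7$ can be lowered to $3$.

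\paragraph{Related work.}
Several of our ingredients come from earlier papers. Bypassing non-essential vertices one at a time is the strategy of~\cite{KW20}. Recursing into a set with a small boundary, at a polynomial loss for each constant-factor drop in the parameter, is the scheme of~\cite{Wah22,ESW26}. The degree reduction in Section~\ref{sec:degree} is that of~\cite[Section~4]{ESW26}, for which we give a shorter proof. Lemma~\ref{lem:exchange} is a version of the pushing argument of Marx~\cite{Marx06}. Cutting a spanning tree into connected pieces, most of which any small separator misses, appears in the work of Feige and Mahdian~\cite{FM06}. Splitting along small cuts while accounting for the total boundary is used by Chuzhoy~\cite{Chu12} and by Chalermsook et al.~\cite{CDK21}. To our knowledge, the new parts are the selection lemma (Lemma~\ref{lem:select}) and its use to reduce the budget $c$. Together they replace all of the matroid machinery.

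\section{Technical overview}\label{sec:overview}

The proof in~\cite{ESW26} marks a superset of the essential vertices, and it classifies queries by how many vertices lie outside the three largest terminal components of a solution. If there are few, it marks by representative families. If there are many, it uses a hitting set for large components, two rounds of cut covering and a count of flows. Both cases run inside a recursion that replaces regions of the graph by smaller ones.

We look for just one vertex to bypass. Say that a minimum cut \emph{witnesses} a vertex $z$ if no minimum cut for the same query avoids $z$. Given a large set $U$ with a small boundary, we want a vertex $z\in U$ all of whose witnesses have more than $c$ vertices in $U$. The graph does not change during this search.

\paragraph{Selecting a piece.}
Suppose that $U$ contains polynomially many disjoint connected pieces, and let $\ell$ be an integer. We select a piece $P$ such that either $P$ is enclosed by at most $4\ell$ vertices, or every witness for a vertex of $P$ spends more than $\ell$ vertices in $U\setminus P$.

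The case $\ell=0$ shows the idea. Shrink $U$ until it is connected and giving up one piece no longer lets us decrease its boundary. Each shrinking step can be paid for by the boundary, so some pieces survive. A connected graph has a vertex that is not a cut vertex, and in the same way there is a piece $P$ whose removal leaves the other pieces connected. If a witness met $U$ only inside $P$, all other pieces would lie in one component of its complement. By pushing, that component would give a set with a smaller boundary that contains all pieces except $P$, which we have excluded.

\paragraph{Reducing the budget.}
We apply the selection lemma three times. The first application, with $\ell=c$, reduces the boundary to $4c$. The second, also with $\ell=c$, shows that we may assume there are many large disjoint pieces, each with a boundary of size $c^{O(1)}$. The third, with $\ell=\lfloor c/5\rfloor$, selects among these a piece in which a witness of cost at most $c$ can spend at most $4c/5$. We then recurse into this piece. There are $O(\log c)$ levels, and each loses a polynomial factor in size.

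\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} introduces boundaries and witnesses, and Section~\ref{sec:degree} bounds the degrees. Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from the selection lemma, which is proved in Section~\ref{sec:select}. Section~\ref{sec:conclusion} has some closing remarks.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and all algorithms are deterministic. Throughout, $(G,T)$ is a terminal network and $V:=V(G)$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. We write $N(S)$ and $N[S]$ for the open and closed neighborhoods of $S$ in $G$. The one result that we use without proof is the following consequence of maximum flow~\cite{FF56}: given two vertex sets and a set of undeletable vertices, a smallest set of deletable vertices meeting all paths between the two sets can be found, if one exists, in polynomial time.

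\begin{definition}[Interior and boundary]
The \emph{interior} of $U\subseteq V$ is $U^\circ:=\{u\in U\setminus T: N(u)\subseteq U\}$, and its \emph{boundary} is $\partial U:=U\setminus U^\circ$.
\end{definition}

Note that $W\subseteq U$ implies $W^\circ\subseteq U^\circ$. If a path starts in $U$ and is not contained in $U^\circ$, then its first vertex outside $U^\circ$ lies in $\partial U$. We use these two facts freely.

\begin{lemma}[Minimizing the boundary]\label{lem:mincut}
Given $S\subseteq U\subseteq V$, a set $W$ that minimizes $|\partial W|$ subject to $S\subseteq W\subseteq U$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The boundary of every feasible set meets all paths from $S$ to $\partial U$ in $G[U]$. Compute a smallest set $C\subseteq U$ that meets all these paths, and let $W$ consist of $C$ and the vertices reachable from $S\setminus C$ in $G[U]-C$. Then $W$ is feasible and $\partial W\subseteq C$.
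\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $X$ be a $q$-cut, let $K$ be a component of $G-X$ or the empty set, and let $U\subseteq V$. Put $w:=|U\cap X|+|\partial U\cap K|$.
\begin{enumerate}
\item The set $X':=(X\setminus U)\cup(\partial U\setminus K)$ avoids $U^\circ$ and has size $|X|+|\partial U|-w$. It is a $q$-cut, and it remains one if any edges between $K$ and $U$ are added to $G$.
\item The set $U':=U\cap(K\cup X)$ contains $K\cap U^\circ$ in its interior, and $|\partial U'|\le w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions about $X'$ follow from its definition. We have $T_0\subseteq X'$, because $T_0\cap U\subseteq\partial U\setminus K$. Put $S:=K\cup U^\circ$. With or without the added edges, every neighbor of $S$ lies in $X\cup U$, and $X\cup U\subseteq S\cup X'$. So after deleting $X'$, each component either lies in $S$ or avoids $S\cup X\cup U$. In the first case its terminals are in $K$. In the second case it lies in a component of $G-X$. Either way it meets at most one part of $\cT$.

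For the second item, a vertex of $K\cap U^\circ$ is a non-terminal whose neighbors lie both in $U$ and in $K\cup X$. Hence it is interior to $U'$, and $\partial U'\subseteq(U\cap X)\cup(\partial U\cap K)$.
\end{proof}

\begin{definition}[Witness]
A set $X$ is a \emph{witness} for a vertex $z$ if, for some query $q$, the set $X$ is a minimum $q$-cut and every minimum $q$-cut contains $z$. In particular, $z\in X$.
\end{definition}

\begin{lemma}[Witnesses and boundaries]\label{lem:witness}
Let $X$ be a witness for a vertex $z\in U^\circ$. Then $|X\cap U|<|\partial U|$. Moreover, for every component $K$ of $G-X$ there is a set $U'\subseteq U$ that contains $K\cap U^\circ$ in its interior and satisfies $|\partial U'|<|\partial U|$.
\end{lemma}

\begin{proof}
The cut $X'$ of Lemma~\ref{lem:exchange} avoids $z$, so $|X'|>|X|$, which means $w<|\partial U|$. Taking $K=\emptyset$ gives the first assertion. The second item of Lemma~\ref{lem:exchange} gives the second.
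\end{proof}

\section{Bounding the degrees}\label{sec:degree}

The reduction below is due to Eiben, Sharma and Wahlstr\"om~\cite{ESW26}. We state its outcome in a form that applies to all induced subgraphs at once, so that it need not be repeated inside our recursion.

\begin{definition}[Tidy terminal network]
We call $(G,T)$ \emph{tidy} if each component of $G$ has a terminal and, for every $W\subseteq V$, all degrees in $G[W]$ are at most $|\partial W|$.
\end{definition}

\begin{lemma}[Degree reduction]\label{lem:degree}
In polynomial time, $(G,T)$ can be made tidy without adding vertices and without changing $\opt_G(q)$ for any query $q$.
\end{lemma}

\begin{proof}
For a vertex $u$, use Lemma~\ref{lem:mincut} to find $U\supseteq N[u]$ with $|\partial U|$ minimum. If $|\partial U|<|N(u)|$, obtain $G'$ by replacing the neighborhood of $u$ with $\partial U\setminus\{u\}$. We show that $\opt_{G'}(q)=\opt_G(q)$. The two graphs have the same $q$-cuts containing $u$, so only cuts avoiding $u$ need attention.

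Let $X\not\ni u$ be a $q$-cut of $G$, and apply Lemma~\ref{lem:exchange} to $U$ and the component $K\ni u$ of $G-X$. Since $U'\supseteq N[u]$, the choice of $U$ gives $|\partial U|\le|\partial U'|\le w$. Hence $|X'|\le|X|$. All new edges join $K$ to $U$, so $X'$ is a $q$-cut of $G'$.

Conversely, let $X\not\ni u$ be a $q$-cut of $G'$. A path in $G-X$ from $u$ to a terminal $t\ne u$ has its second vertex in $U$, so it meets $\partial U\setminus\{u\}$. Hence $u$ reaches $t$ in $G'-X$ too. It follows that terminals connected in $G-X$ are connected in $G'-X$, and so $X$ is a $q$-cut of $G$.

Each replacement decreases the number of edges. Repeat until no replacement is possible, and then delete the components without terminals. For $u\in W\subseteq V$ we now have
\[
 |N(u)|\le|\partial(W\cup N(u))|\le|\partial W|+|N(u)\setminus W|,
\]
so $u$ has at most $|\partial W|$ neighbors in $W$.
\end{proof}

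\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first fix the size bound. For an integer $c\ge1$, put
\[
 N_c:=300c^3,\qquad b_c:=16c^2N_c^4,
\]
and define
\[
 g(0):=2,\qquad g(c):=32\,c\,N_c^3\,b_c^4\cdot g(\lfloor4c/5\rfloor).
\]
The recurrence has depth $O(\log 2c)$ and each factor is $O(c^{66})$, so $g(c)=c^{O(\log c)}$.

\begin{restatable}[Main technical lemma]{lemma}{lemmain}\label{lem:main}
Let $(G,T)$ be tidy, let $k\ge1$ and $c\ge0$ be integers, and let $U\subseteq V$ satisfy $|\partial U|\le k$ and $|U|\ge k^3g(c)$. In polynomial time one can find a vertex $z\in U^\circ$ such that every witness for $z$ has more than $c$ vertices in $U$.
\end{restatable}

We show first that this lemma implies the theorem.

\thmmain*

\begin{proof}
If $T=\emptyset$, return the empty graph. Otherwise, make the network tidy by Lemma~\ref{lem:degree} and put $U:=V\setminus T$. Since $\partial V=T$, all degrees are at most $|T|$, and so $|\partial U|\le|T|^2$. If $|U|<|T|^6g(c)$, return the current network.

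Otherwise, apply Lemma~\ref{lem:main} with $k=|T|^2$ to obtain a non-terminal $z$. Let $G'$ be the result of \emph{bypassing} $z$, which means turning $N(z)$ into a clique and deleting $z$. The $q$-cuts of $G'$ are exactly the $q$-cuts of $G$ that avoid $z$, so no optimum decreases. If $\opt_G(q)\le c$, then a minimum $q$-cut has at most $c$ vertices in $U$ and is therefore not a witness for $z$. Hence some minimum $q$-cut avoids $z$, and $\opt_{G'}(q)=\opt_G(q)$.

Thus $\min\{\opt_G(q),c+1\}$ is preserved for every $q$, and we start again with $G'$. Each round removes a vertex and takes polynomial time.
\end{proof}

\subsection{The two supporting lemmas}

\begin{definition}[Packing]
A \emph{packing} in $U\subseteq V$ is a family of pairwise disjoint connected subsets of $U^\circ$. Its members are called \emph{pieces}.
\end{definition}

\begin{lemma}[Finding large pieces]\label{lem:chop}
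Let $(G,T)$ be tidy, let $k,m,p$ be positive integers with $p>k$, and let $U\subseteq V$ satisfy $|\partial U|\le k$ and $|U|\ge2kpm$. In polynomial time one can find a packing in $U$ of $p$ pieces, each with at least $m$ vertices.
\end{lemma}

\begin{proof}
Every vertex has a path to a terminal, so every component of $G[U]$ meets $\partial U$. Hence $G[U]$ has a rooted spanning forest with at most $k$ trees, and its degrees are at most $k$. As long as possible, take a lowest vertex whose subtree has at least $m$ vertices, and remove that subtree. Each removed subtree has at most $1+k(m-1)\le km$ vertices, and fewer than $km$ vertices remain at the end. So at least $2p$ subtrees are removed. At most $k<p$ of them meet $\partial U$.
\end{proof}

The second lemma is the core of the paper. It is proved in Section~\ref{sec:select}.

\begin{restatable}[Selection lemma]{lemma}{lemselect}\label{lem:select}
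Let $\ell\ge0$ be an integer, and let $\cP$ be a packing in $U\subseteq V$ with $|\cP|\ge(2\ell+1)(|\partial U|+4\ell+2)^2$. In polynomial time one can find a piece $P\in\cP$ together with one of the following:
\begin{enumerate}
\item[(i)] a set $W\subseteq U$ with $P\subseteq W^\circ$ and $|\partial W|\le4\ell$ that is disjoint from some other piece of $\cP$; or
\item[(ii)] the guarantee that every witness for a vertex of $P$ has more than $\ell$ vertices in $U\setminus P$.
\end{enumerate}
\end{restatable}

\subsection{Proving the main technical lemma by reducing the budget}

\lemmain*

\begin{proof}
We use induction on $c$. If $c=0$, then $|U|>k$, and any $z\in U^\circ$ will do because $z$ belongs to each of its witnesses. Let $c\ge1$ and put
\[
 c':=\lfloor4c/5\rfloor,\quad p:=N_c,\quad b:=b_c,\quad m_2:=2b^4g(c'),\quad m_1:=8cp^2m_2,
\]
so that $g(c)=2pm_1$. For $\ell\le c$, the number of pieces required by Lemma~\ref{lem:select} is at most $3c(7ck)^2\le pk^2$ in a set with at most $k$ boundary vertices. It is at most $3c(10c)^2=p$ in a set with at most $4c$ boundary vertices.

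\medskip\noindent\textit{Step 1: Reducing the boundary.}
Since $|U|\ge2k\cdot pk^2\cdot m_1$, Lemma~\ref{lem:chop} gives a packing in $U$ of $pk^2$ pieces of size at least $m_1$. Apply Lemma~\ref{lem:select} with $\ell=c$. In outcome (ii), return any vertex of the selected piece. In outcome (i), we obtain $W\subseteq U$ with $|\partial W|\le4c$ and $|W|\ge m_1$.

\medskip\noindent\textit{Step 2: Finding many pieces with small boundaries.}
Since $m_1=2\cdot4c\cdot p^2\cdot m_2$, Lemma~\ref{lem:chop} gives a packing in $W$ of $p^2$ pieces of size at least $m_2$. Call two of them \emph{separable} if they can be separated in $G[W]$ by at most $4c$ vertices lying in neither of the two. Compute one such separator for each separable pair, and let $A$ be the union of these separators and $\partial W$. Then $|A|\le4cp^4\le b$.

Degrees in $G[W]$ are at most $4c$, so at most $4c|A|\le b$ vertices of $W\setminus A$ have a neighbor in $A$. Every component $D$ of $G[W]-A$ lies in $W^\circ$, and therefore $\partial D$ consists of such vertices. Also $\partial D\ne\emptyset$, since $D$ has a path to a terminal. Hence there are at most $b$ components, and each has $|\partial D|\le b$.

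Call a component \emph{large} if it has at least $b^3g(c')$ vertices. The set $A$ and the components that are not large have fewer than $b+b^4g(c')\le m_2$ vertices in total. So each of the $p^2$ pieces meets a large component.

Suppose that there are fewer than $p$ large components. Then one of them meets at least $p$ pieces. No two of these pieces are separable, because the component avoids $A$. Apply Lemma~\ref{lem:select} to them in $W$ with $\ell=c$. Outcome (i) is impossible, as the boundary of the returned set would show that two of the pieces are separable. So we get outcome (ii), and we return any vertex of the selected piece.

\medskip\noindent\textit{Step 3: Reducing the budget.}
Otherwise, the large components form a packing in $W$ with at least $p$ pieces. Apply Lemma~\ref{lem:select} to it with $\ell=\lfloor c/5\rfloor$, and let $D$ be the selected component. We have $|\partial D|\le b$, $|D|\ge b^3g(c')$ and $c'<c$. By induction we find $z\in D^\circ\subseteq U^\circ$ such that every witness $X$ for $z$ satisfies
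\[
 |X\cap D|\ge c'+1>4c/5.
\]
Return $z$. In outcome (i), $D$ lies in the interior of a set with at most $4\ell$ boundary vertices. Lemma~\ref{lem:witness} would then give $|X\cap D|<4\ell\le4c/5$, so $z$ has no witness at all. In outcome (ii), every witness for $z$ also has at least $\ell+1>c/5$ vertices in $W\setminus D$, and hence more than $c$ vertices in $U$.

\medskip\noindent\textit{Running time.}
A packing has at most $|V|$ pieces, so each step takes polynomial time. Each call makes at most one recursive call, and the depth is $O(\log 2c)$.
\end{proof}

\section{The selection lemma}\label{sec:select}

We first prove Lemma~\ref{lem:select} for witnesses that meet only the selected piece, and then remove this restriction.

\subsection{Witnesses that avoid the other pieces}

\begin{lemma}[Selection against untouched pieces]\label{lem:untouched}
Let $\ell\ge0$ be an integer, and let $\cF$ be a packing in $U\subseteq V$ with $|\cF|\ge|\partial U|+4\ell+2$. In polynomial time one can find a piece $P\in\cF$ together with one of the following:
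\begin{enumerate}
\item[(i)] a set $W\subseteq U$ with $P\subseteq W^\circ$ and $|\partial W|\le4\ell$ that is disjoint from some other piece of $\cF$; or
\item[(ii)] the guarantee that every witness for a vertex of $P$ has more than $\ell$ vertices in $U\setminus P$ or meets another piece of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $W\subseteq U$, let $\cF(W)$ be the family of pieces contained in $W^\circ$. Call $W$ \emph{crowded} if
\[
 \cF(W)\ne\emptyset\qquad\text{and}\qquad|\cF(W)|>|\partial W|-4\ell.
\]
The set $U$ is crowded. Start with $W:=U$. While $|\cF(W)|\ge2$, apply one of the following two rules if possible. Each replaces $W$ by a crowded proper subset.

\medskip\noindent\textit{Rule 1 (Split).}
Suppose that a set $Y\subseteq W$ with $|Y|\le2\ell$ avoids all pieces of $\cF(W)$ and separates two of them in $G[W]$. Let $C$ be the component of $G[W]-Y$ containing one of the two, and put $W_1:=C\cup Y$ and $W_2:=W\setminus C$. Each vertex of $W^\circ\setminus Y$ is interior to $W_1$ or to $W_2$. Hence $\cF(W_1)$ and $\cF(W_2)$ are non-empty and cover $\cF(W)$, and
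\[
 |\partial W_1|+|\partial W_2|\le|\partial W|+2|Y|\le|\partial W|+4\ell.
\]
If neither set were crowded, we would have $|\cF(W)|\le|\partial W_1|+|\partial W_2|-8\ell\le|\partial W|-4\ell$, which is false. Replace $W$ by a crowded one.

\medskip\noindent\textit{Rule 2 (Drop).}
Suppose that a set $W'\subseteq W$ with $|\partial W'|<|\partial W|$ contains all but at most one piece of $\cF(W)$ in its interior. Then $W'$ is crowded. Replace $W$ by $W'$.

\medskip
Rule~1 can be tested by one minimum separator computation for each pair of pieces. For Rule~2, omit each piece of $\cF(W)$ in turn and apply Lemma~\ref{lem:mincut} in $W$ to the closed neighborhood of the union of the others. So the process ends in polynomial time. Let $W$ be the final set and put $\cG:=\cF(W)$.

Suppose that $\cG=\{P\}$. Then $|\partial W|\le4\ell$, because $W$ is crowded. Any other piece that meets $W$ is connected and not contained in $W^\circ$, so it meets $\partial W$. There are at least $4\ell+1$ other pieces, so one of them is disjoint from $W$. This is outcome (i).

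From now on $|\cG|\ge2$ and neither rule applies. Call $Y\subseteq W$ \emph{light} if $|Y|\le\ell$ and $Y$ avoids all pieces of $\cG$. Call $P\in\cG$ \emph{peripheral} if, for every light $Y$, the pieces of $\cG\setminus\{P\}$ all lie in one component of $G[W]-(P\cup Y)$.

\begin{claim}
Some piece of $\cG$ is peripheral.
\end{claim}

\begin{proof}
Choose a piece $Q\in\cG$, a light set $Z$, and a component $C$ of $G[W]-(Q\cup Z)$ that contains at least one piece of $\cG$. Such a choice exists because $|\cG|\ge2$. Make it so that $C$ contains as few pieces of $\cG$ as possible. We show that any piece $P\in\cG$ inside $C$ is peripheral.

Let $Y$ be light, and let $Q'\in\cG\setminus\{Q\}$ be a piece outside $C$. Since Rule~1 does not apply to $Y\cup Z$, there is a path from $Q'$ to $Q$ in $G[W]-(Y\cup Z)$. End this path at its first vertex in $Q$. Before that vertex it stays in the component of $G[W]-(Q\cup Z)$ containing $Q'$, which is not $C$. So the path avoids $P$.

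Consequently, all pieces of $\cG$ outside $C$ lie in the component of $G[W]-(P\cup Y)$ that contains $Q$. Any other component can contain only pieces of $\cG$ that lie in $C$ and differ from $P$. By the minimality of $C$, it contains none.
\end{proof}

Whether a piece is peripheral can be tested by one minimum separator computation for each pair of other pieces. Return a peripheral piece $P$. We show that (ii) holds.

Suppose that $X$ is a witness for a vertex of $P$, has at most $\ell$ vertices in $U\setminus P$, and meets no other piece of $\cF$. Then $Y:=(X\cap W)\setminus P$ is light, and $G[W]-(P\cup Y)$ is a subgraph of $G-X$. Hence all pieces of $\cG\setminus\{P\}$ lie in one component $K$ of $G-X$, and so in $K\cap W^\circ$. Since $P\subseteq W^\circ$, Lemma~\ref{lem:witness} gives a set $W'\subseteq W$ with $|\partial W'|<|\partial W|$ that contains all these pieces in its interior. Thus Rule~2 applies, a contradiction.
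\end{proof}

\subsection{Arbitrary witnesses}

A set of $\ell$ vertices cannot meet $\ell+1$ disjoint families of pieces. It therefore suffices to select the same piece $\ell+1$ times, each time with different companions.

\lemselect*

\begin{proof}
Put $t:=|\partial U|+4\ell+2$. We maintain an auxiliary digraph on $\cP$, initially without arcs, and proceed in rounds. In each round, choose a family $\cF\subseteq\cP$ of $t$ pairwise non-adjacent pieces and apply Lemma~\ref{lem:untouched} to it. In outcome (i) we are done. Otherwise, add arcs from the selected piece to the other pieces of $\cF$. Stop as soon as some piece has been selected $\ell+1$ times, which happens within $\ell|\cP|+1$ rounds.

The family $\cF$ can always be found. At the start of a round all out-degrees are at most $\ell t$, so every non-empty subgraph has a vertex with at most $2\ell t$ neighbors. Repeatedly choosing such a vertex and discarding its neighbors gives at least $|\cP|/(2\ell t+1)\ge t$ pairwise non-adjacent pieces.

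Let $P$ be the piece selected $\ell+1$ times, from the families $\cF_0,\dots,\cF_\ell$. Because of the added arcs, the families $\cF_i\setminus\{P\}$ are pairwise disjoint. Suppose that a witness for a vertex of $P$ has at most $\ell$ vertices in $U\setminus P$. Then it avoids all pieces of $\cF_i\setminus\{P\}$ for some $i$, contrary to the guarantee obtained for $\cF_i$. So (ii) holds.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that minimum separator computations suffice to construct the vertex multicut-mimicking networks of~\cite{ESW26}. We made no attempt to optimize the constants. The argument does not recover the polynomial bounds of~\cite{KW20} for a fixed number of groups, and it would be interesting to know whether these also have an elementary proof.

The selection lemma needs only polynomially many pieces. The super-polynomial size arises solely from repeating a polynomial loss on each of the $O(\log c)$ levels of Lemma~\ref{lem:main}. Reducing the budget by more than a constant factor per level, at the same loss, would therefore improve the exponent. The existence of networks of polynomial size, asked in~\cite{Wah22,ESW26}, remains open.

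\end{document}
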